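\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\free}[1]{(\!\langle #1\rangle\!)}

\title[Discrete Lax pairs and quadrirationality]{Discrete Lax pairs of arbitrary bandwidth and a sharp criterion for quadrirationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Lax matrices $L^{N,k}$, $1\le k\le N-1$, over a division ring. For every $k$ we solve the Lax equation explicitly, and we show that the resulting hierarchy is birational, is multidimensionally compatible and has $k+1$ forms in vertex variables. Our main result is that the hierarchy is quadrirational if and only if some polynomial with central coefficients vanishes at the monodromy of one Lax matrix and is invertible at the monodromy of the other. The companion maps are then explicit Yang-Baxter maps with matrix parameters. Already for $k=1$ this weakens the centrality assumptions used so far. Over a field or the quaternions no constraint is needed. We also classify the well-posed linear problems in which the parameters occupy arbitrary diagonals.
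\end{abstract}

\maketitle

\noindent{\it Keywords}: Discrete Lax pairs, non-commutative difference systems, monodromy, quadrirational maps, Yang-Baxter maps

\tableofcontents

\section{Introduction}

The lattice Gel'fand-Dikii hierarchy goes back to Nijhoff, Papageorgiou, Capel and Quispel \cite{NPCQ}. Its modified version \cite{ALN} comes from Lax matrices with two cyclic diagonals, a class analysed by Fordy and Xenitidis \cite{FX}. Doliwa extended the modified hierarchy to division rings \cite{D13}. He then showed that its companion map is a rational Yang-Baxter map, provided that the products of the variables on \emph{both} edges are central \cite{D14}. The later non-commutative hierarchies of \cite{K23} use the same assumption. Without it, companion maps have been described by infinite series \cite{DN} or, for a related system, implicitly by Sylvester equations \cite{KKN}.

Kassotakis \cite{K21} introduced Lax matrices $L^{N,k}$ with $k+1$ cyclic diagonals. For $k=1$ he proved multidimensional compatibility and, under the centrality assumptions, quadrirationality. For $k=2$ he obtained a birational system and a vertex form of it, but not quadrirationality. He asked for a study of the hierarchies with $k>2$, for the Yang-Baxter maps and the geometric meaning of the systems with $k\ge2$, and for a classification of a wider family of linear problems.

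The present article answers these questions for all $N$ and $k$. We allow different values $k$ and $l$ in the two lattice directions. The evolution preserves the conjugacy classes of the monodromy matrices $T$ and $T'$ of the two Lax matrices, and our main result, Theorem \ref{main}, reads as follows.
\begin{quote}
\emph{The hierarchy with monodromies $T$ and $T'$ is quadrirational if and only if there is a polynomial $f$ over the centre of the division ring such that one of $f(T)$, $f(T')$ is zero and the other is invertible.}
\end{quote}
The centrality assumptions correspond to $k=l=1$ with $T$ and $T'$ both central. The criterion allows one monodromy to be algebraic of any degree and the other to be transcendental, and it cannot be weakened.

Several of our tools are known. Common multiples of operators are due to Ore \cite{Ore}, and the recovery of a non-commutative operator from its kernel appears in \cite{EGR}. Periodic difference operators were used for pentagram maps in \cite{Iz,HI}. In the commutative setting, Yang-Baxter maps that exchange the spectra of two factors appear in \cite{Od,SV}. The closest to ours is Frieden's geometric $R$-matrix on Grassmannians \cite{Fr}, which is the analogue of the case of scalar $T$ and $T'$. The role of algebraicity in the equation $ax-xb=c$ was found by Johnson \cite{Jo} and Cohn \cite{C73}.

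Section \ref{s2} fixes the notation and relates Lax matrices to their kernels. Section \ref{s3} gives the hierarchies in edge and in vertex variables. Section \ref{s4} contains the criterion and the Yang-Baxter maps, and Section \ref{s5} the classification. Section \ref{s6} lists what remains open.

\section{Notation, definitions and the Lax matrices as difference operators}\label{s2}

Let $\D$ be a division ring of characteristic zero with centre $K$. An \emph{extension} of $\D$ is a division ring that contains $\D$ and in which $K$ is central. We fix $N\ge2$ and $1\le k,l\le N-1$. The subscripts $1$ and $2$ denote shifts in the two directions of $\mathbb Z^2$.

\subsection{The Lax matrices}
Let $\Omega$ be the $N\times N$ matrix with $1$ on the subdiagonal, the central spectral parameter $\lambda$ in the upper right corner, and $0$ elsewhere. Then $\Omega^N=\lambda$. The matrices $L^{N,k}$ and $L^{N,l}$ of \cite{K21} are
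\begin{equation}\label{LM}
L=P+\sum_{j=1}^k\Omega^jX^{(j)},\qquad M=Q+\sum_{j=1}^l\Omega^jY^{(j)} .
\end{equation}
Here $X^{(j)}=\operatorname{diag}(x^{j,i})$ and $Y^{(j)}=\operatorname{diag}(y^{j,i})$ have entries in $\D$, and $i$ is taken modulo $N$. The parameters $P=\operatorname{diag}(p^i)$ and $Q=\operatorname{diag}(q^i)$ have non-zero entries in $K$ and satisfy $P_2=P$, $Q_1=Q$. The Lax equation is
\begin{equation}\label{lax}
L_2M=M_1L .
\end{equation}
With $x^{0,i}=p^i$ and $y^{0,i}=q^i$, its components are
\begin{equation}\label{comp}
\sum_{j+j'=s}x_2^{j,i+j'}y^{j',i}=\sum_{j+j'=s}y_1^{j',i+j}x^{j,i},\qquad s=1,\dots,k+l,\quad i=1,\dots,N.
\end{equation}

\subsection{Kernels, frames and monodromy}
An \emph{operator} is a finite sum $A=\sum_{j\ge0}\Omega^jA^{(j)}$ with diagonal coefficients. These coefficients are determined by the matrix $A$, and we call $A^{(0)}$ its \emph{diagonal}. Operators act on sequences $\psi\in\D^{\mathbb Z}$ by $(\Omega\psi)^i=\psi^{i-1}$ and $(X\psi)^i=x^i\psi^i$. The action is right $\D$-linear, and $(\lambda\psi)^i=\psi^{i-N}$. We write $A(i,i')$ for the entries of the corresponding infinite matrix, so that $L(i+j,i)=x^{j,i}$.

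An operator is \emph{regular of order $k$} if it has degree $k$ in $\Omega$ and both $A^{(0)}$ and $A^{(k)}$ are invertible. Regular operators are surjective on sequences, and their products are regular. A $k$-dimensional right subspace $V\subset\D^{\mathbb Z}$ with $\lambda V=V$ is \emph{regular} if restriction to any $k$ consecutive sites is a bijection $V\to\D^k$.

For $T\in GL_k(\D)$, let $\cS_T$ be the set of sequences $\alpha=(\alpha^i)$ of rows of length $k$ such that
\[
\alpha^{i-N}=\alpha^iT .
\]
The $Nk$ entries of $\alpha^1,\dots,\alpha^N$ are free coordinates on $\cS_T$, and every operator maps $\cS_T$ to itself. Let $C^i(\alpha)$ be the matrix with rows $\alpha^{i-1},\dots,\alpha^{i-k}$. We call $\alpha$ \emph{regular} if all $C^i(\alpha)$ are invertible. In that case we define an operator $L=L_P[\alpha]$ with diagonal $P$ by
\begin{equation}\label{fromframe}
\bigl(L(i,i-1),\dots,L(i,i-k)\bigr)=-p^i\alpha^i\,C^i(\alpha)^{-1}.
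\end{equation}

\begin{lemma}\label{dict}
The following hold for operators of any order.
\begin{enumerate}
\item The map $L\mapsto\ker L$ is a bijection from the regular operators of order $k$ with diagonal $P$ to the regular subspaces of dimension $k$. Its inverse is \eqref{fromframe}, where the columns of $\alpha$ are any basis of the subspace.
\item If $L$ and $W$ are regular and $\ker L\subset\ker W$, then $W=UL$ for a unique operator $U$. It is regular, and $\ker U=L(\ker W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For regular $L$ the recurrence $L\psi=0$ can be solved in both directions, so $\ker L$ is regular. Conversely, a basis of a regular subspace is a regular $\alpha\in\cS_T$ for some $T$, and $L\alpha=0$ is equivalent to \eqref{fromframe}. The coefficients are periodic because $C^{i-N}=C^iT$. Moreover $L(i,i-k)\ne0$, since otherwise the rows of $C^{i+1}$ would be dependent.

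(2) Long division gives $W=UL+R$ with $R$ of degree less than $k$. Each row of $R$ is a linear relation among $k$ consecutive values of the elements of $\ker L$, so $R=0$. The extreme coefficients show that $U$ is regular. The rest follows from the surjectivity of $L$.
\end{proof}

We call $\alpha$ a \emph{frame} of $L_P[\alpha]$, and $T$ its \emph{monodromy}. A change of frame conjugates $T$. We denote by $\cL_T$ the set of regular Lax matrices with monodromy conjugate to $T$. For $k=1$, the element $T^{-1}$ is conjugate to $(-1)^Nx^N\cdots x^1/(p^1\cdots p^N)$. So the centrality assumption of \cite{D14,K21} says that $T\in K$.

\subsection{Rational expressions and generic points}
Let $\xi$ be a finite set of indeterminates that commute with $K$. A \emph{rational expression} is built from $\D$ and $\xi$ by sums, products and inversions of matrices. The free ring $\D\langle\xi\rangle$ has a universal skew field of fractions $\D\free{\xi}$, and the tuple $\xi$ in this extension is the \emph{generic point}. We use two results of Cohn \cite{C95}.
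\begin{enumerate}
\item[(F1)] A rational expression that is defined at some point over some extension of $\D$ is defined at the generic point. If it vanishes at the generic point, it vanishes wherever it is defined.
\item[(F2)] A ring homomorphism on $\D\langle\xi\rangle$ extends to $\D\free{\xi}$ if it inverts all matrices that become invertible over $\D\free{\xi}$.
\end{enumerate}

\section{The Lax matrices $L^{N,k}$ and integrable hierarchies of difference systems}\label{s3}

\subsection{Hierarchies in edge variables}
Let $\Sigma^i$ be the square matrix with rows
\[
M(i-1,\cdot),\dots,M(i-k,\cdot),\ L(i-1,\cdot),\dots,L(i-l,\cdot),
\]
restricted to the columns $i-1,\dots,i-k-l$. Let $b^i$ be the restriction of $q^iL(i,\cdot)-p^iM(i,\cdot)$ to the same columns.

A pair $(L,M)$ of regular operators is \emph{transversal} if all $\Sigma^i$ are invertible. Put $A^*(i,i')=A(-i',-i)$, regarded over the opposite ring, so that $(AB)^*=B^*A^*$. A pair $(L_2,M_1)$ is \emph{cotransversal} if $(L_2^*,M_1^*)$ is transversal.

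\begin{thm}\label{edge}
For the hierarchy \eqref{comp} the following hold.
\begin{enumerate}
\item A regular pair $(L,M)$ is transversal if and only if $\ker L+\ker M$ is regular of dimension $k+l$.
\item For a transversal pair, \eqref{lax} is equivalent to the solved form
\begin{equation}\label{solved}
\bigl(x_2^{1,i-1},\dots,x_2^{k,i-k},-y_1^{1,i-1},\dots,-y_1^{l,i-l}\bigr)=b^i(\Sigma^i)^{-1}.
\end{equation}
\item The operators $L_2$ and $M_1$ are regular, and $M:\ker L\to\ker L_2$ and $L:\ker M\to\ker M_1$ are isomorphisms. In particular, the conjugacy classes of both monodromies are preserved.
\item The map \eqref{solved} is a bijection from transversal to cotransversal pairs, and its inverse is rational.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Consider column vectors indexed by the sites $i-k-l,\dots,i-1$. Those annihilated by the last $l$ rows of $\Sigma^i$ are the restrictions of the elements of $\ker L$. Those annihilated by the first $k$ rows are the restrictions of the elements of $\ker M$. Hence $\Sigma^i$ is invertible exactly when restriction is a bijection $\ker L\oplus\ker M\to\D^{k+l}$.

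(2) In row $i$ of \eqref{lax}, column $i$ gives $p^iq^i=q^ip^i$. The other columns say that the left side of \eqref{solved}, multiplied by $\Sigma^i$, equals $b^i$.

(3) Let $W$ be the regular operator with diagonal $PQ$ and kernel $\ker L\oplus\ker M$. By Lemma \ref{dict}, $W=L_2M=M_1L$ with regular $L_2,M_1$, where $\ker L_2=M(\ker L)$ and $\ker M_1=L(\ker M)$. By (2) this is the solution \eqref{solved}. Both isomorphisms commute with $\lambda$.

(4) Cotransversality of $(L_2,M_1)$ means the following. If $L_2\xi=M_1\xi'$, with $\xi$ supported in $[i+1,i+l]$ and $\xi'$ in $[i+1,i+k]$, then $\xi=\xi'=0$. Given such $\xi,\xi'$, choose $\zeta$ with $M\zeta=\xi$. Then $L\zeta-\xi'\in\ker M_1=L(\ker M)$, so we may also assume $L\zeta=\xi'$.

The rows of $L$ and $M$ that occur in $\Sigma^{i+1}$ and $\Sigma^{i+k+l+1}$ lie outside the supports of $\xi'$ and $\xi$ respectively, so they annihilate $\zeta$. Hence $\zeta$ vanishes on $[i+1-k-l,\,i+k+l]$, and this gives $\xi=\xi'=0$.

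Finally, \eqref{lax} is equivalent to $L^*M_1^*=M^*L_2^*$. This is the Lax equation over the opposite ring with initial pair $(L_2^*,M_1^*)$. Applying to it what we have proved gives the inverse map.
\end{proof}

\begin{example}[$k=l=2$]
The solved form is
\[
\bigl(x_2^{1,i-1},x_2^{2,i-2},-y_1^{1,i-1},-y_1^{2,i-2}\bigr)=b^i
\begin{pmatrix}
q^{i-1}&y^{1,i-2}&y^{2,i-3}&0\\
0&q^{i-2}&y^{1,i-3}&y^{2,i-4}\\
p^{i-1}&x^{1,i-2}&x^{2,i-3}&0\\
0&p^{i-2}&x^{1,i-3}&x^{2,i-4}
\end{pmatrix}^{-1},
\]
where $b^i=(q^ix^{1,i-1}-p^iy^{1,i-1},\ q^ix^{2,i-2}-p^iy^{2,i-2},\ 0,\ 0)$. The component equations printed in \cite{K21} for this case carry the index shifts of $N=3$. Those for general $N$ are given by \eqref{comp}.
\end{example}

\subsubsection{Multidimensional compatibility}
Give each direction $a\in\{1,\dots,n\}$ an order $k_a$ and a parameter matrix $P_a$. We label the vertices of the $n$-cube by the subsets $I\subset\{1,\dots,n\}$.

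\begin{prop}\label{mdc}
Let $L^a_b$ be computed by \eqref{solved} from $(L^a,L^b)$, and $L^a_{bc}$ from $(L^a_c,L^b_c)$. If all the pairs involved are transversal, then $L^a_{bc}=L^a_{cb}$.
\end{prop}
\begin{proof}
By Theorem \ref{edge}(3), $\ker L^a_{bc}=L^b_cL^c(\ker L^a)$ and $\ker L^a_{cb}=L^c_bL^b(\ker L^a)$. These agree by \eqref{lax}. Both operators have diagonal $P_a$, so they are equal by Lemma \ref{dict}.
\end{proof}

The next example shows that the hypothesis holds somewhere, and hence generically.

\begin{example}\label{const}
Choose pairwise different positive rational numbers, $k_a$ of them for each direction $a$. Let $\ell_a$ be the polynomial with these $k_a$ roots and with $\ell_a(0)=1$. Put $G_I=\prod_{a\in I}P_a$, and place $G_{I\cup a}\,\ell_a(\Omega)\,G_I^{-1}$ on the edge from $I$ to $I\cup a$. Its kernel is spanned by the sequences $G_I(z^{-i})_{i\in\mathbb Z}$ with $\ell_a(z)=0$, and its monodromy is $\operatorname{diag}(z^N)$. By the Vandermonde determinant, every face carries a transversal solution of \eqref{lax}.
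\end{example}

\begin{remark}[Geometric interpretation]
Let $\psi_1=L\psi$ and $\psi_2=M\psi$, where the $\psi^i$ are homogeneous coordinates of points in a left projective space over $\D$. Then the point $\psi_1^i$ lies in the span of $\psi^i,\dots,\psi^{i-k}$. For $k=1$ this is the collinearity that defines Desargues maps \cite{D13}. Suppose that $\psi^i,\dots,\psi^{i-k-l}$ are independent. In their span lie the $k$-plane through $\psi_2^i,\dots,\psi_2^{i-k}$ and the $l$-plane through $\psi_1^i,\dots,\psi_1^{i-l}$. Since $\Sigma^i$ is invertible, these planes meet in exactly one point, and by \eqref{lax} that point is $\psi_{12}^i$.
\end{remark}

\subsection{Hierarchies in vertex variables}
Let $k=l$ and fix $r\in\{0,\dots,k\}$. To each vertex we attach $kN$ potentials, collected in
\[
\cX=1+\sum_{j=1}^r\Omega^j\chi^{(j)},\qquad \Phi=\sum_{j=0}^{k-r-1}\Omega^{-j}\phi^{(j)} .
\]
The coefficients are diagonal, $\phi^{(0)}$ is invertible, and $\Phi$ is absent if $r=k$. We invert $\cX$ as a series in $\Omega$ and $\Phi$ as a series in $\Omega^{-1}$. Brackets denote truncation in the degree in $\Omega$. Put
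\begin{equation}\label{pot}
L=[\cX_1P\cX^{-1}]_{\le r}+[\Phi_1\Omega^k\Phi^{-1}]_{>r},\qquad
M=[\cX_2Q\cX^{-1}]_{\le r}+[\Phi_2\Omega^k\Phi^{-1}]_{>r}.
\end{equation}

\begin{prop}
Under \eqref{pot}, the equations \eqref{comp} with $s\le r$ or $s>k+r$ hold identically. The remaining $kN$ equations form a system in vertex variables with the following properties.
\begin{enumerate}
\item It determines $(\cX_{12},\Phi_{12})$ uniquely and rationally when $(L,M)$ is transversal.
\item It is multidimensionally consistent.
\item Every solution of \eqref{lax} on $\mathbb Z^2$ by regular operators comes from one of its solutions.
\end{enumerate}
\end{prop}
\begin{proof}
In degrees at most $r$, both sides of \eqref{lax} agree with $\cX_{12}PQ\cX^{-1}$. In degrees above $k+r$, both agree with $\Phi_{12}\Omega^{2k}\Phi^{-1}$.

The first formula of \eqref{pot} is equivalent to the transport rule
\[
\cX_1=[L\cX P^{-1}]_{\le r},\qquad \Phi_1=[L\Phi\Omega^{-k}]_{>r-k}.
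\]
So, given the potentials at the start of an edge, the operator on the edge and the potentials at its end determine each other. The discarded terms do not affect later truncations. Hence transport along a path of forward steps depends only on the product of the operators on it. Now (1) follows from Theorem \ref{edge}, and (2) from Proposition \ref{mdc}. The rule is invertible for regular $L$, so (3) follows by transporting arbitrary potentials from the origin.
\end{proof}

For $k=r=1$ we get $x^i=p^i\chi_1^i-p^{i+1}\chi^i$, and for $k=1$, $r=0$ we get $x^i=\phi_1^{i+1}(\phi^i)^{-1}$. Up to relabelling and scaling, these are the lattice-Schwarzian and lattice-modified potentials of \cite{K21}. The mixed potentials used there are the case $k=2$, $r=1$. For $k=3$ only a system in both edge and vertex variables was given there.

\section{Quadrirationality and hierarchies of Yang-Baxter maps}\label{s4}

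A solution of \eqref{lax} is \emph{transversal} if $(L,M)$ is. These are the solutions that the map \eqref{solved} produces. A \emph{framed solution} is a transversal solution together with frames $\alpha\in\cS_T$ of $L$ and $\beta\in\cS_{T'}$ of $M$. By Theorem \ref{edge},
\begin{equation}\label{framed}
\alpha_2=M\alpha\in\cS_T,\qquad \beta_1=L\beta\in\cS_{T'}
\end{equation}
are then frames of $L_2$ and $M_1$.

Conversely, \emph{if $\alpha$, $\beta$ and $L\beta$ are regular, then $(L,M)$ is transversal}. Indeed, $L_Q[L\beta]\,L$ is then regular of order $k+l$, and the columns of $\alpha$ and $\beta$ form a basis of its kernel.

\begin{definition}
The hierarchy is \emph{quadrirational on $\cL_T\times\cL_{T'}$} if generic frames on any two adjacent edges of a square extend to exactly one framed solution, and this solution is rational in the given frames.
\end{definition}

\begin{definition}
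The matrices $T\in GL_k(\D)$ and $T'\in GL_l(\D)$ are \emph{separated} if there is $f=\sum_s f_st^s\in K[t]$ such that one of $f(T)$, $f(T')$ is zero and the other is invertible.
\end{definition}

Separation depends only on the conjugacy classes of $T$ and $T'$.

\subsection{The criterion}
By \eqref{framed}, finding the companion map amounts to inverting $L$ on $\cS_{T'}$. For a frame $\alpha\in\cS_T$ of $L$, let $u_j$ be the first column of $(p^jC^{j+1}(\alpha))^{-1}$. Thus
\begin{equation}\label{u}
\alpha^ju_j=1/p^j,\qquad \alpha^iu_j=0\quad\text{for } j-k<i<j .
\end{equation}

\begin{lemma}\label{syl}
Let $\theta\in\cS_{T'}$. The solutions $\beta\in\cS_{T'}$ of $L\beta=\theta$ are
\begin{equation}\label{beta}
\beta^i=\alpha^i\Bigl(Z+\sum_{j=1}^iu_j\theta^j\Bigr),\qquad i=1,\dots,N,
\end{equation}
where $Z$ runs over the solutions of the Sylvester equation
\begin{equation}\label{sylv}
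TZ-ZT'=F,\qquad F:=\sum_{j=1}^Nu_j\theta^jT' .
\end{equation}
If $f$ separates $T$ and $T'$, then $L$ is bijective on $\cS_{T'}$, and
\begin{equation}\label{Z}
Z=\begin{cases}-F_f\,f(T')^{-1}&\text{if }f(T)=0,\\ f(T)^{-1}F_f&\text{if }f(T')=0,\end{cases}
\qquad F_f:=\sum_sf_s\sum_{j=0}^{s-1}T^jF\,T'^{\,s-1-j}.
\end{equation}
\end{lemma}
\begin{proof}
For any sequence $\beta$ of rows of length $l$, define $Z^i$ by $\beta^s=\alpha^sZ^i$ for $i-k<s\le i$. The sequence $\beta-\alpha Z^{i-1}$ vanishes at the sites $i-k,\dots,i-1$, so $(L\beta)^i=p^i(\beta^i-\alpha^iZ^{i-1})$. By \eqref{u} this gives
\[
Z^i-Z^{i-1}=u_i(L\beta)^i .
\]
Hence the solutions of $L\beta=\theta$ are parametrised by $Z=Z^0$ and satisfy \eqref{beta}.

For such a solution, $L$ annihilates $\lambda\beta-\beta T'$. This sequence is therefore zero if and only if it vanishes at the sites $s=N-k+1,\dots,N$. There it equals $\alpha^s(TZ^0-Z^NT')$, which gives \eqref{sylv}.

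The linear maps $Z\mapsto TZ-ZT'$ and $F\mapsto F_f$ commute, and their composition is $Z\mapsto f(T)Z-Zf(T')$. If $f$ separates $T$ and $T'$, the composition is bijective. Then so are both factors, and \eqref{Z} follows.
\end{proof}

\begin{lemma}\label{cube}
Let $T_1,\dots,T_n$ be pairwise separated and let $\xi^a\in\cS_{T_a}$ be generic. Then there are regular operators $W_I$, with $W_\emptyset=1$, such that for all $a\notin I$ the frame $W_I\xi^a$ is regular and
\[
W_{I\cup a}=L_{P_a}[W_I\xi^a]\,W_I .
\]
The frames $W_I\xi^a$ put a framed solution on every face of the $n$-cube.
\end{lemma}
\begin{proof}
We use induction on $|I|$. Suppose that $W_I$ is rational in $(\xi^b)_{b\in I}$ and that the columns of these frames are a basis of its kernel. It is a product of operators with monodromies $T_b$, $b\in I$. So it is bijective on $\cS_{T_a}$, by Lemma \ref{syl}.

Since $k_a\le N$, any $k_a$ consecutive rows of an element of $\cS_{T_a}$ can be prescribed. Hence for each $i$ there is a value of $\xi^a$ at which $C^i(W_I\xi^a)$ is the identity matrix. By (F1), $W_I\xi^a$ is regular at the generic point.

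The columns of the $\xi^b$, $b\in I\cup a$, are then a basis of the kernel of $W_{I\cup a}$. By Lemma \ref{dict}, this operator depends only on the set $I\cup a$. The last claim follows from the observation after \eqref{framed}.
\end{proof}

In particular, the case $n=1$ shows that a generic element of $\cS_T$ is regular for every $T$.

\begin{thm}\label{main}
The hierarchy \eqref{comp} is quadrirational on $\cL_T\times\cL_{T'}$ if and only if $T$ and $T'$ are separated. More precisely:
\begin{enumerate}
\item If they are separated, the companion map is
\begin{equation}\label{R}
R:(\alpha,\beta_1)\mapsto(\alpha_2,\beta),\qquad \beta=L^{-1}\beta_1,\quad \alpha_2=L_Q[\beta]\,\alpha .
\end{equation}
Here $L=L_P[\alpha]$, and $\beta$ is given by \eqref{beta} and \eqref{Z} with $\theta=\beta_1$.
\item If they are not separated, then for generic $\alpha$ and $\beta_1$ no transversal solution with $L=L_P[\alpha]$ and $M_1=L_Q[\beta_1]$ has its entries in $\D\free{\alpha,\beta_1}$.
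\end{enumerate}
\end{thm}
\begin{proof}
(1) A framed solution is determined rationally by any two adjacent frames:
\begin{itemize}
\item from $(\alpha,\beta)$, use \eqref{framed};
\item from $(\alpha,\beta_1)$, use Lemma \ref{syl}, which forces \eqref{R};
\item from $(\alpha_2,\beta)$, do the same with the two directions exchanged;
\item from $(\alpha_2,\beta_1)$, find $(L,M)$ by Theorem \ref{edge}(4), and invert the two isomorphisms of Theorem \ref{edge}(3).
\end{itemize}
Each procedure produces a framed solution whenever finitely many rational matrices are invertible. These are the $C^i$ of the frames and, in the last case, the $\Sigma^i$ of $(L_2^*,M_1^*)$. They are invertible on the framed solution given by Lemma \ref{cube} with $n=2$. By (F1) they are invertible at the generic point.

(2) Put $\E=\D\free{\alpha,\beta_1}$ and suppose that such a solution exists. We show that $T$ and $T'$ are separated. By Theorem \ref{edge}(3) there is $\beta\in\cS_{T'}$ over $\E$ with $L\beta=\beta_1$. So \eqref{sylv}, with $\theta=\beta_1$, has a solution $Z$ over $\E$.

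Let $z$ be the $s$-th entry of $\beta_1^j$, where $1\le j\le N$. There is a derivation $\partial:\E\to\E\otimes_K\E$ with $\partial z=1\otimes1$ that vanishes on $\D$ and on the other indeterminates. To obtain it, define it on the free ring and apply (F2) to the homomorphism $a\mapsto\left(\begin{smallmatrix}a&\partial a\\0&a\end{smallmatrix}\right)$. The columns $u_1,\dots,u_N$ depend only on $\alpha$, so $\partial$ annihilates them. Applying $\partial$ to \eqref{sylv} gives
\begin{equation}\label{der}
T\,\partial Z-(\partial Z)\,T'=u_j\otimes e_sT',
\end{equation}
where $e_s$ is the $s$-th unit row.

Let $\mathcal C=\E^{k\times1}$ and $\mathcal R=\E^{1\times l}$. We make them $K[t]$-modules, with $t$ acting by $T$ on the left and by $T'$ on the right respectively. The $k\times l$ matrices over $\E\otimes_K\E$ form the space $\mathcal C\otimes_K\mathcal R$. So \eqref{der} shows that $u_j\otimes e_sT'=0$ in $\mathcal C\otimes_{K[t]}\mathcal R$.

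For $c,c'\in\E$, the maps $u\mapsto uc$ and $v\mapsto c'v$ are $K[t]$-linear. Hence $u_jc\otimes c'e_sT'=0$ as well. By \eqref{u}, the matrix $(\alpha^iu_j)_{i,j=1}^k$ is triangular and invertible, so $u_1,\dots,u_k$ are a basis of $\mathcal C$. The rows $e_sT'$ are a basis of $\mathcal R$. Therefore
\begin{equation}\label{zero}
\mathcal C\otimes_{K[t]}\mathcal R=0 .
\end{equation}

Suppose that neither $T$ nor $T'$ is annihilated by a non-zero polynomial over $K$. Then neither module is torsion, since otherwise a single polynomial would annihilate all its unit vectors. Both modules then stay non-zero after tensoring with the field $K(t)$, which contradicts \eqref{zero}.

So one of the matrices, say $T$, has a minimal polynomial $f\in K[t]$. The other case is symmetric. If $f(T')$ were singular, then $\pi(T')$ would be singular for some irreducible factor $\pi$ of $f$. The matrix $\pi(T)$ is singular by the minimality of $f$. Then $\mathcal C/\pi\mathcal C$ and $\mathcal R/\pi\mathcal R$ would be non-zero vector spaces over the field $K[t]/(\pi)$. Their tensor product would be a non-zero quotient of the left side of \eqref{zero}, which is impossible. Hence $f(T')$ is invertible.
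\end{proof}

\begin{remark}\label{edgerem}
For separated monodromies, the proof shows that $(L,M_1)$ belongs to at most one transversal solution. So $(L_2,M)$ does not depend on the choice of frames. The frames normalised by $C^1=I$, and their monodromies, are rational in the edge variables. With these frames, \eqref{R} expresses $(x_2,y)$ rationally through $(x,y_1)$ and the coefficients of $f$.
\end{remark}

\subsection{Hierarchies of Yang-Baxter maps}
We now combine Lemma \ref{cube} with the standard passage from a compatible cube to the Yang-Baxter equation \cite{ABS}.

\begin{thm}\label{yb}
Let $T_1,T_2,T_3$ be pairwise separated, of any orders $k_a\le N-1$. Let $R_{ab}$ be the map \eqref{R} with parameters $(T_a,P_a)$ and $(T_b,P_b)$, acting on the factors $a$ and $b$ of $\cS_{T_1}\times\cS_{T_2}\times\cS_{T_3}$. Then these maps are birational, and
\[
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},\qquad R_{21}R_{12}=\mathrm{id}.
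\]
\end{thm}
\begin{proof}
The second identity, and with it birationality, holds because exchanging the two directions turns a framed solution into a framed solution.

Consider a cube as in Lemma \ref{cube}, with all twelve frames regular. For an ordering $abc$ of the directions, let $\Pi_{abc}$ be the point whose components in the factors $a,b,c$ are $\xi^a$, $W_{\{a\}}\xi^b$, $W_{\{a,b\}}\xi^c$. Every face is a framed solution. So if $a$ is immediately followed by $b$ in an ordering, then $R_{ab}$ exchanges them. The two sides of the first identity therefore act as
\[
\Pi_{123}\to\Pi_{132}\to\Pi_{312}\to\Pi_{321},\qquad
\Pi_{123}\to\Pi_{213}\to\Pi_{231}\to\Pi_{321},
\]
and they agree at $\Pi_{123}$.

By Lemma \ref{syl}, the frames $\xi^1,\xi^2,\xi^3$ are recovered rationally from $\Pi_{123}$, one after the other. So a point is the $\Pi_{123}$ of such a cube as soon as finitely many rational matrices are invertible at it. By Lemma \ref{cube} this happens at some point, and by (F1) it happens at the generic point.
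\end{proof}

\begin{corollary}\label{fin}
Let $\D$ have finite dimension over $K$; for instance, let $\D$ be a field or the quaternions. Then for all $k$ and $l$ the map \eqref{solved} is quadrirational over $K$ with no constraint on the edge variables, and its companion maps satisfy the Yang-Baxter equation.
\end{corollary}
\begin{proof}
Use normalised frames, as in Remark \ref{edgerem}. Let $f$ be the characteristic polynomial of $T$ acting on the $K$-vector space $\D^k$. Then $f(T)=0$, and the coefficients of $f$ are rational functions of the coordinates of $L$. The proofs of Theorems \ref{main}(1) and \ref{yb} apply at each point where the matrices $f(T')$, $C^i$ and $\Sigma^i$ that occur in them are invertible. These conditions are Zariski open. They hold in Example \ref{const}, because the numbers $z^N$ there are pairwise different.
\end{proof}

Thus the further restrictions anticipated in \cite{K21} for the commutative system with $k=2$ are not needed.

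\begin{example}[Central eigenvalues]
Let $T=\operatorname{diag}(\mu_1,\dots,\mu_k)$ and $T'=\operatorname{diag}(\nu_1,\dots,\nu_l)$, with entries in $K^\times$ and $\mu_r\ne\nu_s$ for all $r,s$. Regard frames as matrices with the $N$ rows $i=1,\dots,N$, and denote their columns by $\alpha_{(r)}$ and $\beta_{(s)}$. Then \eqref{R} becomes
\[
\beta_{(s)}=L(\nu_s)^{-1}\beta_{1\,(s)},\qquad \alpha_{2\,(r)}=M(\mu_r)\,\alpha_{(r)},
\]
where $L(\nu)$ is the Lax matrix at $\lambda=\nu$, and $L=L_P[\alpha]$, $M=L_Q[\beta]$. This is a Yang-Baxter map in $N(k+l)$ free non-commuting variables. For $T=\mu I$ and $T'=\nu I$ it descends to $\operatorname{Gr}(k,\D^N)\times\operatorname{Gr}(l,\D^N)$, and it is a non-commutative counterpart of the map of \cite{Fr}.
\end{example}

\begin{example}[$k=l=1$ with one central product]
Let $P=Q=I$. Assume only that $c=x^N\cdots x^1$ is central and differs from $y_1^N\cdots y_1^1$. The operator $\widehat L=\sum_{j=0}^{N-1}(-\Omega X)^j$ satisfies $L\widehat L=1-(-1)^Nc\lambda$. So $\beta$ is a right multiple of $\widehat L\beta_1$. Using $\beta_1^{i+1}=-y_1^i\beta_1^i$ we find $(\widehat L\beta_1)^i=(-1)^{N-1}\kappa^i\beta_1^{i-N+1}$, where
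\[
\kappa^i=\sum_{j=0}^{N-1}x^{i-1}\cdots x^{i-j}\;y_1^{i-j-1}\cdots y_1^{i-N+1}.
\]
The companion map is therefore
\[
y^i=\kappa^{i+1}y_1^{i+1}(\kappa^i)^{-1},\qquad x_2^i=x^i+y_1^i-y^i .
\]
The $\kappa^i$ are Doliwa's polynomials \cite{D14}, in different conventions, but here the second product need not be central. If neither product is algebraic over $K$, Theorem \ref{main} shows that there is no rational companion map.
\end{example}

\section{Classification of the linear problems with parameters on arbitrary diagonals}\label{s5}

The wider family proposed in \cite{K21} consists of the pairs
\begin{equation}\label{gen}
L=\sum_{j=0}^k\Omega^jX^{(j)},\quad X^{(a)}=P,\qquad M=\sum_{j=0}^l\Omega^jY^{(j)},\quad Y^{(b)}=Q,
\end{equation}
where $0\le a\le k$, $0\le b\le l$, and all other coefficients are dependent variables. We read the term $j=0$ of \cite{K21} as $X^{(0)}$, so that $a=b=0$ gives back \eqref{LM}. We call \eqref{gen} \emph{well posed} if, for generic $L$ and $M$, equation \eqref{lax} has a solution $L_2,M_1$ of the same form.

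\begin{prop}
The problem \eqref{gen} is well posed in exactly two cases:
\begin{enumerate}
\item $(a,b)=(0,0)$;
\item $(a,b)=(k,l)$ and $p^{i+l}q^i=q^{i+k}p^i$ for all $i$.
\end{enumerate}
In both cases the solution is unique and rational. It is multidimensionally compatible, in the second case provided that the relation holds for each pair of directions.
\end{prop}
\begin{proof}
Multiplying $L$ or $M$ on the left by an invertible diagonal matrix does not affect transversality. The polynomials of Example \ref{const} have no zero coefficients, so the generic pair \eqref{gen} is transversal.

Consider the equation $UM=VL$ for operators $U$ and $V$ of degrees at most $k$ and $l$. Suppose that $M(i,i)\neq0$ and $\Sigma^i$ is invertible for all $i$. Then row $i$ of $(U,V)$ is determined by $V(i,i)$. So every solution is $(GU,GV)$, where $G$ is diagonal and $(U,V)$ is the solution with $V(i,i)=M(i,i)$. The latter is rational in $L$ and $M$. For a transversal pair it is regular, by Theorem \ref{edge} applied to $(X^{(0)})^{-1}L$ and $(Y^{(0)})^{-1}M$.

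Case (1) is Theorem \ref{edge}. If $(a,b)=(k,l)$, the condition that $GU$ has top coefficient $P$ fixes $G$. The terms of top degree then show that $GV$ has top coefficient $Q$ if and only if $p^{i+l}q^i=q^{i+k}p^i$. The proof of Proposition \ref{mdc} applies with the top coefficient in place of the diagonal.

Now let \eqref{gen} be well posed. Eliminating $G$ gives
\[
q^{i-b}U(i,i-a)=p^{i-a}V(i,i-b).
\]
By (F1) this holds for all transversal pairs \eqref{gen} over the field $K$. Any pair over $K$ whose coefficients $X^{(a)}$ and $Y^{(b)}$ are invertible can be brought to the form \eqref{gen} by left diagonal factors. Undoing these factors, we obtain constants $c^i\in K^\times$, depending only on $P$ and $Q$, such that
\begin{equation}\label{id}
U(i,i-a)\,M(i-a,i-a-b)=c^i\,V(i,i-b)\,L(i-b,i-a-b).
\end{equation}
This is an identity of rational functions on the space of all pairs $(L,M)$ over $K$.

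Suppose that $a<k$. Take $M=1+\Omega+\dots+\Omega^l$ and $L=\Omega^k+\epsilon\,\Xi\,\Omega^j$, where $j<k$ and $\Xi=\operatorname{diag}(\xi^i)$ is arbitrary. At $\epsilon=0$ the matrices $\Sigma^i$ are triangular and invertible. Hence $U=\Omega^k+\epsilon U'+O(\epsilon^2)$ and $V=M+O(\epsilon)$. The terms of order $\epsilon$ in $UM=VL$ give
\[
U'\equiv M\,\Xi\,\Omega^jM^{-1}\pmod{\Omega^k}.
\]
The series on the right has entry $\xi^i$ at $(i,i-j)$ and entry $\xi^{i-1}-\xi^i$ at $(i,i-j-1)$. The terms of order $\epsilon$ in \eqref{id} give $U'(i,i-a)=c^i\xi^{i-b}\delta_{ja}$.

If $a\ge1$, the choice $j=a-1$ yields $\xi^{i-1}=\xi^i$ for every $\Xi$. This is false, since $N\ge2$. So $a=0$, and the choice $j=0$ yields $\xi^i=c^i\xi^{i-b}$ for every $\Xi$. As $b<N$, this forces $b=0$.

Thus $a<k$ implies $(a,b)=(0,0)$. By symmetry, so does $b<l$.
\end{proof}

For $k=l=1$ and $P=Q=I$, case (2) is the periodic KP map of \cite{D13,D14}, up to conventions.

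\section{Conclusions}\label{s6}

Every Lax matrix $L^{N,k}$ defines a birational and multidimensionally compatible hierarchy, in edge and in vertex variables. Separation of the two monodromies is the exact condition for a rational companion map, and the companion maps \eqref{R} are Yang-Baxter maps. Among the linear problems \eqref{gen}, only those with the parameters on the lowest or on the highest diagonals can be well posed.

We have not treated the continuum limits for $k\ge2$, which were also asked for in \cite{K21}. Nor have we studied the constrained solutions that the ill-posed problems \eqref{gen} may have. It would also be interesting to know which of the maps \eqref{R} admit subtraction-free coordinates, as the commutative map of \cite{Fr} does.

\end{document}
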